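# A SHORT PROOF OF THE CUMULANT BOUND AND THE THERMODYNAMIC LIMIT FOR STATIONARY POISSON GRAIN MODELS

Claude

*Autonomous unpublished manuscript*

Let $\Xi$ be a stationary Poisson grain model in $R^d$ whose typical grain has a volume with a finite exponential moment. Heinrich (2005) bounded the integrated mixed cumulants of the indicator field of $\Xi$. He deduced that the scaled cumulant-generating function of the covered volume has an analytic limit near the origin. We give a short proof of this theorem, under the same hypotheses and with smaller constants. As functions of the intensity, the mixed cumulants satisfy a closed triangular system of differential equations, and one induction estimates its solution.

**1. Introduction and main results.** A stationary *Poisson grain model* (PGM), or *Boolean model*, in $R^d$, $d\ge1$, is a random set

$$\Xi:=\bigcup_{i\ge1}(\Xi_i+X_i).\tag{1.1}$$

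Here the $X_i$ are the points of a stationary Poisson process of intensity $\lambda>0$. The $\Xi_i$ are independent copies of a random nonempty compact set $\Xi_0$, and are independent of the $X_i$. We write $|\cdot|$ for Lebesgue measure, $o$ for the origin and $p:=\mathsf P(o\in\Xi)=1-e^{-\lambda\mathsf E|\Xi_0|}$ for the volume fraction. The set $\Xi$ need not be closed. The field $\xi(x):=\mathbf 1_\Xi(x)=\sup_i\mathbf 1_{\Xi_i}(x-X_i)$ is nevertheless jointly measurable, because $\{(x,K):x\in K\}$ is closed when compact sets carry the Hausdorff metric.

Let $(W_n)$ be a *convex averaging sequence*, that is, a nondecreasing sequence of compact convex sets with union $R^d$. After discarding finitely many terms, we have $|W_n|>0$. Large deviations of the empirical volume fraction $|\Xi\cap W_n|/|W_n|$ are governed by

$$L_n(z):=\frac1{|W_n|}\log\mathsf E\exp\{z|\Xi\cap W_n|\},\tag{1.2}$$

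where the branch is fixed by $L_n(0)=0$. We study these functions under the assumption

$$M(a):=\mathsf E\exp\{a|\Xi_0|\}<\infty\qquad\text{for some }a>0.\tag{1.3}$$

The *mixed cumulant* $\Gamma(Y_1,\dots,Y_k)$ of bounded random variables is the coefficient of $u_1\cdots u_k$ in the Taylor series of $\log\mathsf E\exp\{\sum_iu_iY_i\}$. For $k\ge2$ put $c^{(k)}_\Xi(x_1,\dots,x_k):=\Gamma(\xi(x_1),\dots,\xi(x_k))$ and

$$G_k:=\int_{(R^d)^{k-1}}|c_\Xi^{(k)}(o,x_2,\dots,x_k)|\,d(x_2,\dots,x_k).$$

THEOREM 1. *Assume* (1.3) *and put*

$$H:=\frac{9\lambda M(a)}{a^2},\qquad \Delta:=\frac{4a+10\lambda M(a)}{a^2}.$$

*Then*

$$G_k\le(k-1)!\,H\Delta^{k-2}\qquad\text{for all }k\ge2.\tag{1.4}$$

*For every convex averaging sequence, the functions $L_n$ are analytic on $D_\Delta:=\{z\in\mathbb C:|z|<1/\Delta\}$ and converge there, locally uniformly, to an analytic function $L$.*

Theorem 1 of Heinrich (2005) has the constants

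$$H(a)=\frac{8\lambda M(a)}{a^2}\bigl(1+e^{\lambda\mathsf E|\Xi_0|}\bigr),\qquad \Delta(a)=\frac{8(a+\lambda M(a))}{a^2}\bigl(1+e^{\lambda\mathsf E|\Xi_0|}\bigr).$$

Since $8(1+e^{\lambda\mathsf E|\Xi_0|})\ge16$, we have $H\le H(a)$ and $\Delta\le\Delta(a)$, so Theorem 1 contains his theorem in full. His Cramér, Berry–Esseen and Chernoff results are consequences of it, and we do not repeat their derivation.

We obtain (1.4) from an explicit bound in terms of moments. Write $[v^n]$ for the coefficient of $v^n$ in a formal power series, and let

$$\varphi(v):=\sum_{j\ge2}\mathsf E|\Xi_0|^j\,\frac{v^j}{j!}.$$

THEOREM 2. *If $k\ge2$ and $\mathsf E|\Xi_0|^k<\infty$, then*

$$G_k\le\frac{(k-1)!}{k}\,[v^{k-1}]\exp\{k\lambda\varphi'(v)\}.\tag{1.5}$$

Moments of order greater than $k$ do not enter (1.5), and any infinite ones are replaced by zero in $\varphi$. The first two cases read $G_2\le\lambda\mathsf E|\Xi_0|^2$ and $G_3\le\lambda\mathsf E|\Xi_0|^3+3(\lambda\mathsf E|\Xi_0|^2)^2$.

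Uniformly bounded grains were treated by Götze, Heinrich and Hipp (1995). For the general case, Heinrich (2005) adapts a method of Ruelle (1964). He introduces a Cox process with a two-parameter family of correlation densities, derives one recursion for these densities and another for its kernel, and then carries out three successive estimates. Heinrich and Spiess (2009) extend the cumulant approach to Poisson cylinder processes. Gieringer and Last (2018) prove sharper concentration inequalities by other means, but such inequalities give neither (1.4) nor analyticity.

The closest alternative known to us comes from cluster expansions. The probability that finitely many points are uncovered is the Boltzmann weight of a many-body interaction. Jansen and Tsagkarogiannis (2020) expand weights of this kind in hypergraphs, pass to bipartite graphs and prove a tree-graph inequality by a specially chosen partition scheme. With test points as their large objects and grains as their small ones, their convergence criterion yields the condition $|z|e^{\lambda\varphi'(r)}\le r$ for some $r>0$. The same condition results from (1.5), so our point is the simplicity of the proof rather than the gain in the constants.

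The proof below uses no auxiliary correlation functions, graph expansions or tree-graph inequalities. Apart from elementary analysis, it needs only the Poisson void probability and Lagrange's inversion formula. The strategy of differentiating connected functions along an interpolation and majorizing the resulting equations is due to Brydges and Kennedy (1987), who applied it to Mayer expansions; see also Guidi and Marchetti (2003). What we add is the observation that for the PGM, interpolation in the intensity gives a closed system, despite the many-body interaction. Our majorant is the classical generating function of rooted hypertrees [see Gessel and Kalikow (2005)], although this interpretation is not used.

Section 2 reduces the thermodynamic limit to (1.4) and derives the differential equation. Section 3 integrates this equation and proves both theorems.

**2. Preliminary results and a differential equation for the mixed cumulants.** The first lemma is the standard reduction, used also by Heinrich (2005). We include its proof for completeness.

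LEMMA 1. *The bound* (1.4) *implies the assertions of Theorem* 1 *about $L_n$.*

PROOF. Let $|W_n|\gamma_{k,n}$ be the $k$th cumulant of $|\Xi\cap W_n|=\int_{W_n}\xi(x)\,dx$. Expressing cumulants through moments and using Fubini's theorem and stationarity, we get, for $k\ge2$,

$$\gamma_{k,n}=\int c^{(k)}_\Xi(o,x_2,\dots,x_k)\,\frac{|W_n\cap(W_n-x_2)\cap\dots\cap(W_n-x_k)|}{|W_n|}\,d(x_2,\dots,x_k).$$

The ratio is at most $1$, so $|\gamma_{k,n}|\le G_k$. Fix $x_2,\dots,x_k$ and $0<\varepsilon<1$. For large $n$, the set $W_n$ contains $o,x_2/\varepsilon,\dots,x_k/\varepsilon$. By convexity the intersection then contains $(1-\varepsilon)W_n$. Thus the ratio tends to $1$, and $\gamma_k:=\lim_n\gamma_{k,n}$ exists by dominated convergence.

By (1.4), the series $S_n(z):=pz+\sum_{k\ge2}\gamma_{k,n}z^k/k!$ have a common summable majorant on each compact subset of $D_\Delta$. They therefore converge locally uniformly to the analytic function $L(z):=pz+\sum_{k\ge2}\gamma_kz^k/k!$. Finally, $\exp\{|W_n|S_n(z)\}$ agrees with the entire function $\mathsf E\exp\{z|\Xi\cap W_n|\}$ near $0$, hence throughout $D_\Delta$. So the latter has no zeros in $D_\Delta$, and $L_n=S_n$ there. $\square$

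From now on assume $m:=\mathsf E|\Xi_0|<\infty$. Let $\Xi(t)$ be the PGM with typical grain $\Xi_0$ and intensity $t\ge0$. Its shifted grains form a Poisson process with intensity measure $t\nu$, where

$$\int f(K)\,\nu(dK):=\mathsf E\int_{R^d}f(\Xi_0+y)\,dy.$$

In particular,

$$\int\mathbf 1_K(x)\,|K|^{j-1}\,\nu(dK)=\mathsf E|\Xi_0|^j\qquad\text{for }x\in R^d,\ j\ge1.\tag{2.1}$$

Fix $x_1,\dots,x_k\in R^d$ and put $N:=\{1,\dots,k\}$. For nonempty $I\subseteq N$, let $c_t(x_I)$ be the mixed cumulant of the vacancy indicators $\eta_i:=\mathbf 1\{x_i\notin\Xi(t)\}$, $i\in I$. Say that $K$ *hits* $I$ if $x_i\in K$ for some $i\in I$, and put $h(I):=\nu\{K:K\text{ hits }I\}$. By (2.1), $m\le h(N)\le km$. The Poisson void probability gives

$$\mathsf E\prod_{i\in I}\eta_i=e^{-th(I)}.\tag{2.2}$$

The cumulants $c_t(x_I)$ are polynomials in these moments, so they are smooth in $t$ and jointly measurable in $t$ and the points. For a partition $\pi$ of $N$ into $\#\pi$ nonempty blocks, put

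$$w(\pi):=\nu\{K:K\text{ hits every block of }\pi\}.$$

LEMMA 2. *With the sum taken over all partitions of $N$,*

$$\frac{\partial}{\partial t}c_t(x_N)=\sum_\pi(-1)^{\#\pi}\,w(\pi)\prod_{I\in\pi}c_t(x_I).\tag{2.3}$$

PROOF. We compute with polynomials in commuting variables $u_1,\dots,u_k$ subject to $u_i^2=0$, so that all the exponentials below are finite sums. Write $u^I:=\prod_{i\in I}u_i$. By (2.2) and the definition of mixed cumulants,

$$Z_t:=\mathsf E\exp\Bigl\{\sum_iu_i\eta_i\Bigr\}=\sum_{I\subseteq N}e^{-th(I)}u^I=\exp C_t,\qquad\text{where }C_t:=\sum_{I\ne\varnothing}c_t(x_I)u^I.$$

Let $R_K$ be the substitution that sets $u_i=0$ whenever $x_i\in K$. It deletes exactly those monomials $u^I$ for which $K$ hits $I$. Hence

$$\partial_tZ_t=-\sum_Ih(I)e^{-th(I)}u^I=\int(R_KZ_t-Z_t)\,\nu(dK),$$

where the integrand vanishes outside a set of finite measure $h(N)$. Substitution commutes with the exponential, so $R_KZ_t=\exp\{R_KC_t\}$. Multiplying by $Z_t^{-1}=\exp\{-C_t\}$ gives

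$$\partial_tC_t=\int\bigl(e^{R_KC_t-C_t}-1\bigr)\,\nu(dK)=\int\Bigl(\exp\Bigl\{-\sum_{I:\,K\text{ hits }I}c_t(x_I)u^I\Bigr\}-1\Bigr)\,\nu(dK).$$

The coefficient of $u^N$ in $\exp\{\sum_{I\neq\varnothing}\alpha_Iu^I\}$ is $\sum_\pi\prod_{I\in\pi}\alpha_I$. Comparing coefficients of $u^N$ proves (2.3). $\square$

**3. Integration of the mixed cumulants and proofs of Theorems 1 and 2.** Put $G_1(t):=c_t(o)=e^{-mt}$ and

$$G_k(t):=\int_{(R^d)^{k-1}}|c_t(o,x_2,\dots,x_k)|\,d(x_2,\dots,x_k)\qquad\text{for }k\ge2.$$

Replacing $\xi$ by $1-\xi$ multiplies a mixed cumulant of order $k\ge2$ by $(-1)^k$. Thus $G_k=G_k(\lambda)$.

LEMMA 3. *For $k\ge2$ and $t\ge0$,*

$$G_k(t)\le\int_0^te^{-m(t-s)}\sum_{\pi:\,\#\pi\ge2}\mathsf E|\Xi_0|^{\#\pi}\prod_{I\in\pi}\bigl(\#I\cdot G_{\#I}(s)\bigr)\,ds.\tag{3.1}$$

PROOF. The one-block partition contributes $-h(N)c_t(x_N)$ to (2.3). Also $c_0(x_N)=0$, since the $\eta_i$ are constant at $t=0$. Solving the linear equation (2.3) for $c_t(x_N)$ and using $h(N)\ge m$, we obtain

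$$|c_t(x_N)|\le\int_0^te^{-m(t-s)}\sum_{\pi:\,\#\pi\ge2}w(\pi)\prod_{I\in\pi}|c_s(x_I)|\,ds.\tag{3.2}$$

Set $x_1=o$ and fix $\pi=\{I_1,\dots,I_j\}$ with $1\in I_1$. A grain that hits every block contains a point from each of them, so

$$w(\pi)\prod_{I\in\pi}|c_s(x_I)|\le\sum_{i_1\in I_1,\dots,i_j\in I_j}\int\prod_{l=1}^j\bigl(\mathbf 1_K(x_{i_l})\,|c_s(x_{I_l})|\bigr)\,\nu(dK).$$

We integrate each summand over $x_2,\dots,x_k$, using Tonelli's theorem to choose the order.

For $l\ge2$, integration over the variables of $I_l$ other than $x_{i_l}$ gives $G_{\#I_l}(s)$, by symmetry and stationarity. Integration over $x_{i_l}$ then gives a factor $|K|$. Next, by (2.1), the integral over $K$ equals $\mathsf E|\Xi_0|^j$, whatever the value of $x_{i_1}$. The remaining variables, those of $I_1\setminus\{1\}$, give $G_{\#I_1}(s)$.

Each of the $\prod_l\#I_l$ summands thus has integral $\mathsf E|\Xi_0|^j\prod_lG_{\#I_l}(s)$, and (3.1) follows from (3.2). $\square$

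We use Lagrange's inversion formula in the following form [Stanley (1999), Section 5.4]. If $f$ is a formal power series with $f(0)\ne0$, then $T=zf(T)$ has a unique formal solution $T(z)$ without constant term, and for every formal power series $F$ and every $k\ge1$,

$$[z^k]F(T(z))=\frac1k[v^{k-1}]F'(v)f(v)^k.\tag{3.3}$$

PROOF OF THEOREM 2. Let $T_t(z)=\sum_{k\ge1}b_k(t)z^k$ solve $T_t=z\exp\{t\varphi'(T_t)\}$. Formula (3.3), first with $F(v)=v$ and then with $F=\varphi$, gives

$$b_k(t)=\frac1k[v^{k-1}]e^{kt\varphi'(v)},\qquad [z^k]\varphi(T_t(z))=\frac1k[v^{k-1}]\varphi'(v)e^{kt\varphi'(v)}=\frac{b_k'(t)}k.\tag{3.4}$$

The $b_k$ are polynomials in $t$, with $b_1=1$ and $b_k(0)=0$ for $k\ge2$. We show by induction on $k$ that

$$G_k(t)\le(k-1)!\,b_k(t)\qquad\text{for all }t\ge0\tag{3.5}$$

whenever $\mathsf E|\Xi_0|^k<\infty$. At $t=\lambda$ this is (1.5).

The case $k=1$ is clear. For $k\ge2$, all blocks in (3.1) have fewer than $k$ elements. By the induction hypothesis, the sum in (3.1) is therefore at most

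$$\sum_{\pi:\,\#\pi\ge2}\mathsf E|\Xi_0|^{\#\pi}\prod_{I\in\pi}\bigl((\#I)!\,b_{\#I}(s)\bigr)=k!\sum_{j=2}^k\frac{\mathsf E|\Xi_0|^j}{j!}[z^k]T_s(z)^j=(k-1)!\,b_k'(s).\tag{3.6}$$

The first equality holds because $N$ has $k!/(n_1!\cdots n_j!)$ ordered partitions with block sizes $n_1,\dots,n_j$. The second is (3.4). Bounding the exponential in (3.1) by $1$ and integrating over $[0,t]$ proves (3.5). $\square$

PROOF OF THEOREM 1. Put $\beta:=\lambda M(a)/a^2$ and $r:=(2/a+6\beta)^{-1}$, so that $r\le a/2$. For $y\ge0$ we have $e^y-1\le ye^y$ and $y\le e^{y-1}$. The latter, with $y=a|\Xi_0|/4$, gives $|\Xi_0|^2\le3a^{-2}e^{a|\Xi_0|/2}$, since $16/e^2<3$. Hence

$$\lambda\varphi'(r)=\lambda\,\mathsf E\bigl[|\Xi_0|(e^{r|\Xi_0|}-1)\bigr]\le\lambda r\,\mathsf E\bigl[|\Xi_0|^2e^{r|\Xi_0|}\bigr]\le3\beta r\le\tfrac12.$$

The series $e^{k\lambda\varphi'(v)}-1$ has nonnegative coefficients, so each of its terms at $v=r$ is bounded by its sum. For $k\ge2$, Theorem 2 now yields

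$$\frac{G_k}{(k-1)!}\le\frac{e^{k\lambda\varphi'(r)}-1}{k\,r^{k-1}}\le\frac{\lambda\varphi'(r)\,e^{k/2}}{r^{k-1}}\le3e\beta\Bigl(\frac{\sqrt e}{r}\Bigr)^{k-2}.$$

Here $3e\beta\le9\beta=H$ and $\sqrt e/r\le4/a+10\beta=\Delta$. This proves (1.4), and Lemma 1 gives the remaining assertions. $\square$

REMARK. Keeping the exponential factor in (3.1) gives a disk of analyticity that does not shrink as $\lambda\to\infty$. Suppose $m>0$ and put $\tau(t):=(1-e^{-mt})/m$. Then (3.5) improves to $G_k(t)\le e^{-mt}(k-1)!\,b_k(\tau(t))$. Indeed, this holds for $k=1$. In the induction step every partition has at least two blocks, so (3.1) and (3.6) give

$$G_k(t)\le(k-1)!\int_0^te^{-m(t-s)}e^{-2ms}\,b_k'(\tau(s))\,ds=e^{-mt}(k-1)!\,b_k(\tau(t)).$$

Consequently, $\lambda$ may be replaced by $\tau(\lambda)=p/m\le\min\{\lambda,1/m\}$ in $H$, $\Delta$ and (1.5), and the right-hand sides of (1.4) and (1.5) may in addition be multiplied by $1-p$.
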